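\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\F{\mathbf{F}}
\def\Fp{\F_p}
\def\Ftwo{\F_2}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\q{\mathfrak{q}}
\def\ur{\mathrm{ur}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}

\title[Selmer ranks of twists without a parity formula]
{Selmer ranks of twists of hyperelliptic and superelliptic curves without a parity formula}
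\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yu's theorem that, for suitable hyperelliptic and superelliptic curves, every nonnegative integer is the Selmer rank of infinitely many twists of the Jacobian. The proof uses duality, class field theory and the Chebotarev density theorem. It needs no Heisenberg groups, quadratic forms, local norm indices or formula for the parity of the Selmer rank.
\end{abstract}

\maketitle

\section*{Introduction}

The quadratic twists of an elliptic curve $E$ over a number field $K$ all have the same $2$-torsion. Their $2$-Selmer groups are therefore subspaces of the single space $H^1(K,E[2])$, and one may ask which dimensions occur. Mazur and Rubin \cite[Theorem 1.6]{MR} showed that all do, provided that $\Gal(K(E[2])/K)\cong S_3$ and $K$ has a suitable real or multiplicative place.

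Yu \cite{Yu} carried this over to higher genus. Let $p$ be a prime, suppose that $K$ contains a primitive $p$-th root of unity $\zeta$, and put $\pi:=1-\zeta$. For a separable $f\in K[x]$ of degree $n\ge2$ prime to $p$, let $J(C_{p,f})$ be the Jacobian of the curve $C_{p,f}:y^p=f(x)$. Yu's main result has two halves, which we prove as Theorems \ref{hyper} and \ref{super}.

\begin{introthm}[{\cite[Theorem 3]{Yu}}]\label{A}
Let $p=2$. Assume that $K$ has a real place, that $n\equiv3\pmod4$, and that $\Gal(f)$ is $S_n$ or $A_n$. Given $r\ge0$, there are infinitely many $d\in K^\times/(K^\times)^2$ with $\dim_{\Ftwo}\Sel_2(J(C_{2,df})/K)=r$.
\end{introthm}

\begin{introthm}[{\cite[Theorem 4]{Yu}}]\label{B}
Let $p$ be odd, and assume that $\Gal(f)$ is $S_n$. Given $r\ge0$, there are infinitely many $d\in K^\times/(K^\times)^p$ with $\dim_{\Fp}\Sel_\pi(J(C_{p,df})/K)=r$.
\end{introthm}

The harder half is Theorem \ref{A}. Its proof in \cite{Yu} takes the quadratic forms that Poonen and Rains \cite{PR} attach to Heisenberg groups and shows that they are invariant under twisting. The rank is raised by counting their maximal isotropic subspaces. The parity is changed by extending Kramer's congruence \cite{Kr}, his description of local conditions by norms, and the density theorem of Klagsbrun, Mazur and Rubin \cite{KMR}. Morgan \cite{Mo} extended the congruence to all principally polarized abelian varieties, and it remains an input in recent work such as \cite{KY}. Finer results on the distribution of the ranks \cite{Yu19,Sm} require considerably more work. We know of no earlier proof of Theorem \ref{A} that avoids a parity formula.

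Two observations replace this machinery.
\begin{itemize}
\item \emph{Raising the rank amounts to finding an eigenvector.} Since the rank is easy to lower, it is enough to raise it by an unspecified amount. At a suitable prime, duality produces a linear operator, and each of its eigenvalues in $\Fp$ gives a twist with a larger Selmer group. For odd $p$ the operator acts on a line. For $p=2$ it acts on a plane and has trace zero. In both cases there is an eigenvalue.
\item \emph{The parity can be changed without being computed.} Among twists of large rank, take one whose Selmer group has the largest image at the real place. If this image fills the local condition, we can read off the effect of changing the sign there, and we obtain an odd change of rank. If it does not, we raise the rank at a prime where an increase by $2$ would enlarge the image. The increase must then be $1$.
\end{itemize}

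The framework around these two steps is taken from earlier work. Changing one local condition at a prime chosen by Chebotarev's theorem, and lowering the rank in this way, is the method of \cite{MR}. Prescribing local characters first and globalizing them afterwards comes from \cite{KMR}, in the form used in \cite{Yu}. The cycle types of our primes are Yu's, and for odd $p$ our eigenvector is a shorter form of his count of lines. All local comparisons are deduced from one cocycle identity, which for $p=2$ is recorded by Koymans and Morgan \cite[\S2.3]{KM}. Following Harpaz, they also arrange the localization of a Selmer group at certain places (multiplicative ones) before changing the condition there.

Section 1 describes the Galois module $J[\pi]$, and Section 2 the local conditions. Section 3 contains the global tools. Theorem \ref{B} is proved in Section 4 and Theorem \ref{A} in Section 5. Section 6 is a supplement on which neither theorem depends. It derives Yu's density formula \cite[Theorem 1]{Yu}, and is the only place where quadratic forms appear.

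\section{The curves and their twists}

We keep $K,p,\zeta,\pi,f,n$ as above, and put $J:=J(C_{p,f})$ and $V:=J[\pi]$. Here $\zeta$ acts on $J$ through $(x,y)\mapsto(x,\zeta y)$. Let $a_1,\dots,a_n$ be the roots of $f$ and $F$ its splitting field, and put
$$
G:=\Gal(F/K)\subseteq S_n,\qquad \Delta:=\prod_{i<j}(a_i-a_j)^2 .
$$
Dimensions are over $\Fp$, and we identify $\boldsymbol\mu_p$ with $\Fp$ by means of $\zeta$.

\begin{defn}
For a field $L\supseteq K$, let $\cC(L):=\Hom(G_L,\Fp)$, written additively. For $\chi\in\cC(L)$, choose $d\in L^\times$ with $\sigma(\sqrt[p]{d})=\zeta^{\chi(\sigma)}\sqrt[p]{d}$, and put $J^\chi:=J(C_{p,df})$.
\end{defn}

Dividing $y$ by $\sqrt[p]{d}$ identifies $J^\chi(\overline L)$ with $J(\overline L)$, on which $\sigma\in G_L$ now acts by $Q\mapsto\zeta^{\chi(\sigma)}\sigma Q$. In particular $J^\chi[\pi]=V$ as Galois modules.

The classes $[(a_i,0)-\infty]$ span $V$, and the only relation among them is that their sum is zero \cite[Proposition 3.2]{Sch}. As $p\nmid n$, we may identify $V$ with the vectors of sum zero in the permutation module $\Fp^n$, and
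\begin{equation}\label{split}
\Fp^n\cong V\oplus\Fp .
\end{equation}
Thus if $\sigma\in G$ has $j+1$ cycles, counting fixed points, then $V^\sigma$ and $V/(\sigma-1)V$ have dimension $j$. The hypothesis common to Theorems \ref{A} and \ref{B} is
\begin{equation}\tag{$*$}
G=S_n,\quad\text{or}\quad p=2\text{ and }G=A_n .
\end{equation}

\begin{lem}\label{module}
Assume $(*)$. Then $V$ is a simple $G$-module and $H^1(G,V)=0$. The field $D:=\End_G(V)$ equals $\Fp$ unless $G=A_3$.
\end{lem}

\begin{proof}
A nonzero $x\in V$ has two different coordinates, say $x_i\neq x_j$. Let $\tau$ be $(i\,j)$ if $G=S_n$, and a $3$-cycle $(i\,j\,k)$ if $G=A_n$. Then $x-\tau x$ has exactly two nonzero coordinates, and its $G$-orbit spans $V$. So $V$ is simple.

Let $G_1$ be the stabilizer of $a_1$. By \eqref{split} and Shapiro's lemma,
$$
H^1(G,V)\oplus\Hom(G,\Fp)\cong\Hom(G_1,\Fp).
$$
Both $\Hom$ groups have order $2$ if $p=2$ and $G=S_n$, and otherwise both vanish. So $H^1(G,V)=0$. Finally, if $G\neq A_3$ then $G$ is $2$-transitive, so $\End_G(\Fp^n)$ has dimension $2$, and $D=\Fp$ by \eqref{split}.
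\end{proof}

\section{Local conditions under twisting}

Fix a finite set $\Sigma$ of places of $K$ containing those above $p$ and $\infty$, such that outside $\Sigma$ the variety $J$ has good reduction, $F/K$ is unramified and $\Delta$ is a unit. For a place $v$ we write $H_v:=H^1(K_v,V)$ and $V_v:=V^{G_{K_v}}$.

\begin{defn}
For $\chi\in\cC(K_v)$, let $\kappa_\chi:J^\chi(K_v)\to H_v$ be the Kummer map of $\pi$, and let $\alpha_v(\chi)$ be its image.
\end{defn}

We recall Tate's local duality \cite[I, \S\S2--3]{Mi}: cup product pairs $H^1$ of the kernel of an isogeny perfectly with $H^1$ of the kernel of the dual isogeny, and the two Kummer images are exact annihilators. Under the canonical polarization the dual of $\pi$ is $1-\zeta^{-1}$. This is a unit multiple of $\pi$, so it has the same kernel and the same Kummer image. The resulting pairing $e:V\times V\to\Fp$ is determined over $\overline K$, and so is the same for every twist. We obtain a perfect pairing
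$$
\langle\ ,\ \rangle_v:H_v\times H_v\longrightarrow\Fp
$$
for which every $\alpha_v(\chi)$ is \emph{Lagrangian}, by which we mean only that it is its own annihilator. A Lagrangian subspace has dimension $\frac12\dim H_v$. If $p=2$, then $e$ is the Weil pairing, so $e$ is alternating and $\langle\ ,\ \rangle_v$ is symmetric.

If $\q\notin\Sigma$ and $\chi\in\cC(K_\q)$ is unramified, then $J^\chi$ has good reduction, and so its Kummer image is the unramified subgroup (see \cite[Proposition I.3.8]{Mi}):
\begin{equation}\label{unram}
\alpha_\q(\chi)=H_\q^{\ur}\cong V/(\Frob_\q-1)V .
\end{equation}
The isomorphism is evaluation at $\Frob_\q$. In particular $\dim H_\q=2\dim V_\q$.

For $\chi\in\cC(K_v)$ and $P\in V_v$, let $\chi P\in H_v$ be the class of $\sigma\mapsto\chi(\sigma)P$.

\begin{lem}\label{identity}
We have $\kappa_\chi(P)=\kappa_0(P)-\chi P$ for all $P\in V_v$.
\end{lem}

\begin{proof}
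Choose $Q$ with $\pi Q=P$. Since $\pi\sigma Q=P$ and $\zeta^a-1=-(1+\dots+\zeta^{a-1})\pi$,
$$
\zeta^{\chi(\sigma)}\sigma Q-Q=(\sigma Q-Q)+(\zeta^{\chi(\sigma)}-1)\sigma Q=(\sigma Q-Q)-\chi(\sigma)P
$$
for all $\sigma\in G_{K_v}$.
\end{proof}

\begin{lem}\label{ramified}
Let $\q\notin\Sigma$ and let $\eta\in\cC(K_\q)$ be ramified. Then $\kappa_\eta:V_\q\to\alpha_\q(\eta)$ is an isomorphism, and $H_\q=H_\q^{\ur}\oplus\alpha_\q(\eta)$.
\end{lem}

\begin{proof}
For nonzero $P\in V_\q$, the class $\eta P$ is ramified and $\kappa_0(P)$ is not, so $\kappa_\eta(P)\notin H_\q^{\ur}$ by Lemma \ref{identity}. Both assertions follow by counting dimensions.
\end{proof}

\begin{lem}\label{real}
Let $p=2$, let $w$ be a real place at which $f$ has $2k+1$ real roots, and let $\eta\in\cC(K_w)$ be nonzero. Then $H_w=\alpha_w(0)\oplus\alpha_w(\eta)$, and both summands have dimension $k$.
\end{lem}

\begin{proof}
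Each pair of complex roots spans a free $\Ftwo[G_{K_w}]$-summand of $\Ftwo^n$, so $\dim H_w=2k$ by \eqref{split}. As $G_{K_w}$ has order $2$, every cocycle has the form $\eta P$ with $P\in V_w$. By Lemma \ref{identity}, the two Lagrangian subspaces therefore span $H_w$.
\end{proof}

\section{Selmer groups and the choice of primes}

In this section we attach Selmer groups to collections of local characters, and show that under one condition they are Selmer groups of twists. We view $\cC(K_v)$ as $\Hom(K_v^\times,\Fp)$ by local class field theory, and write $\loc_v:H^1(K,V)\to H_v$ for restriction.

\begin{defn}
A \emph{family} is an element $\psi=(\psi_v)\in\prod_v\cC(K_v)$ with almost all $\psi_v$ unramified. Put
$$
\Sel(\psi):=\{c\in H^1(K,V):\loc_vc\in\alpha_v(\psi_v)\text{ for all }v\},\qquad\rho(\psi):=\dim\Sel(\psi),
$$
and let $\Sel^v(\psi)$ be the group obtained by omitting the condition at $v$. These groups are finite by \eqref{unram}. We call $\rho(\psi)$ the \emph{rank} of $\psi$. For $p=2$ put
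$$
s(\psi):=\sum_v\psi_v(\Delta)\in\Ftwo .
$$
A family is \emph{admissible} if $p$ is odd, or if $p=2$ and $s(\psi)=0$.
\end{defn}

The zero family is admissible. If $\psi$ consists of the restrictions of some $\chi\in\cC(K)$, then $\Sel(\psi)=\Sel_\pi(J^\chi/K)$ by definition.

\begin{rem}\label{sign}
Let $p=2$ and $\q\notin\Sigma$. The unit $\Delta$ is a square in $K_\q$ exactly when $\Frob_\q$ is an even permutation. Hence $\psi_\q(\Delta)\neq0$ if and only if $\psi_\q$ is ramified and $\Frob_\q$ is odd.
\end{rem}

We use Poitou--Tate duality in the following form \cite[Theorem I.4.10]{Mi}: for finite $S\supseteq\Sigma$, the classes in $H^1(K,V)$ unramified outside $S$ have Lagrangian image $Y_S$ in $\bigoplus_{v\in S}H_v$. In particular,
\begin{equation}\label{recip}
\sum_v\langle\loc_vc,\loc_vc'\rangle_v=0\qquad\text{for all }c,c'\in H^1(K,V).
\end{equation}

\begin{lem}\label{duality}
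Let $\psi$ be a family and $v$ a place.
\begin{enumerate}
\item[(i)] The subspace $\loc_v\Sel^v(\psi)$ of $H_v$ is Lagrangian.
\item[(ii)] Suppose that $\loc_v\Sel(\psi)=\alpha_v(\psi_v)$. If $\psi'$ differs from $\psi$ only at $v$, and $\alpha_v(\psi'_v)\cap\alpha_v(\psi_v)=0$, then $\rho(\psi')=\rho(\psi)-\dim\alpha_v(\psi_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ contain $\Sigma$, $v$ and the primes where $\psi$ ramifies, and put $A:=\bigoplus_{u\in S-\{v\}}\alpha_u(\psi_u)$. The subspace in (i) is the projection of $Y_S\cap(A\oplus H_v)$ to $H_v$. Its annihilator is $H_v\cap(Y_S+A)$, which is the same subspace.

In (ii), part (i) forces $\loc_v\Sel^v(\psi)=\alpha_v(\psi_v)$. So $\Sel(\psi')$ is the kernel of $\loc_v$ on $\Sel(\psi)$.
\end{proof}

Under $(*)$, the groups $H^1(K,V)$ and $H_v$ are $D$-vector spaces and $\loc_v$ is $D$-linear. The next lemma is a version of \cite[Lemma 3.5]{MR}.

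\begin{lem}\label{cheb}
Assume $(*)$. Let $c_1,\dots,c_t\in H^1(K,V)$ be independent over $D$, let $\sigma\in G$, and let $x_1,\dots,x_t\in V$. There are infinitely many primes $\q\notin\Sigma$ at which all $c_i$ are unramified and for which, with a suitable choice of Frobenius element,
$$
\Frob_\q|_F=\sigma\quad\text{and}\quad c_i(\Frob_\q)\equiv x_i\bmod(\sigma-1)V\quad(1\le i\le t).
$$
\end{lem}

\begin{proof}
Cocycles representing the $c_i$ define a homomorphism $G_K\to V^t\rtimes G$. By Chebotarev's theorem it suffices to show that it is onto. The image of $G_F$ is a $G$-submodule of $V^t$. If it were proper, then, $V$ being simple, a nonzero $G$-map $V^t\to V$ would kill it. A nontrivial $D$-linear combination of the $c_i$ would then vanish on $G_F$, and would be zero because $H^1(G,V)=0$.
\end{proof}

The following argument is that of \cite[\S6]{KMR} and \cite[\S\S4, 6]{Yu}.

\begin{lem}\label{global}
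Assume $(*)$. If $\psi$ is admissible, then $\Sel_\pi(J^\chi/K)=\Sel(\psi)$ for infinitely many $\chi\in\cC(K)$.
\end{lem}

\begin{proof}
Let $\cP$ be the set of primes outside $\Sigma$ whose Frobenius is an $n$-cycle. It is infinite (recall that $n$ is odd if $p=2$), and $H_\q=0$ for $\q\in\cP$. Making $\psi$ ramified at any one $\q_0\in\cP$ affects neither $\Sel(\psi)$ nor admissibility. We do so, and find a suitable $\chi$ ramified at $\q_0$. Varying $\q_0$ then proves the lemma.

Take a finite $S\supseteq\Sigma$ containing the primes where $\psi$ ramifies, with $\Pic(\cO_{K,S})=0$. The id\`ele class group of $K$ is
\begin{equation}\label{idele}
\Big(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\cO_v^\times\Big)\Big/\cO_{K,S}^\times .
\end{equation}
For $\q\in\cP-S$, choose $\theta_\q:\cO_\q^\times\to\Fp$ with kernel $(\cO_\q^\times)^p$. Suppose that $u\in\cO_{K,S}^\times$ is killed by every $\theta_\q$. Then $K(\sqrt[p]{u})\subseteq F$, since otherwise these fields are linearly disjoint and some prime of $\cP-S$ is inert in $K(\sqrt[p]{u})$. The only possible nonzero homomorphism $G\to\Fp$ is the sign, for $p=2$. So either $u\in(K^\times)^p$, or $p=2$ and $u\in\Delta(K^\times)^2$. In both cases $\sum_{v\in S}\psi_v(u)=\sum_v\psi_v(u)=0$.

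By linear algebra in the finite group $\cO_{K,S}^\times/(\cO_{K,S}^\times)^p$, it follows that $\sum_{v\in S}\psi_v$ agrees on $\cO_{K,S}^\times$ with a finite sum $\sum b_\q\theta_\q$. Then $\sum_{v\in S}\psi_v-\sum b_\q\theta_\q$ is a character of \eqref{idele}. The corresponding $\chi\in\cC(K)$ agrees with $\psi$ on $S$ and is unramified outside $S\cup\cP$. Hence $\alpha_v(\chi_v)=\alpha_v(\psi_v)$ for every $v$.
\end{proof}

\section{$\pi$-Selmer ranks of superelliptic Jacobians}

In this section we assume $(*)$, and we allow $p=2$ until the final theorem. We say that $\psi'$ is obtained by \emph{ramifying $\psi$ at $\q$} if $\q\notin\Sigma$, the two families agree away from $\q$, and $\psi'_\q$ is ramified while $\psi_\q$ is not.

\begin{prop}\label{down}
Let $\sigma\in G$ have $j+1$ cycles, where $j\in\{1,2\}$, and suppose that $\rho(\psi)\ge j$. Ramifying $\psi$ at a suitable prime with Frobenius $\sigma$ lowers its rank by exactly $j$.
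\end{prop}

\begin{proof}
By Lemmas \ref{ramified} and \ref{duality}(ii), we only need such a prime $\q$ with $\psi_\q$ unramified and $\loc_\q\Sel(\psi)=H_\q^{\ur}$. Take $c_1,\dots,c_j\in\Sel(\psi)$ independent over $\Fp$. If they are independent over $D$, use Lemma \ref{cheb} to send them to a basis of $V/(\sigma-1)V$. Otherwise $j=2$, $G=A_3$, $\sigma=1$, and $c_2=\omega c_1$ with $\omega\in D-\Ftwo$. In that case send $c_1$ to any $x\neq0$; then $x$ and $\omega x$ span $V$.
\end{proof}

Put $m:=1$ if $p$ is odd and $m:=2$ if $p=2$. Fix $\sigma_0\in G$ with cycle lengths
$$
\begin{cases}
(1,1,n-2)&\text{if }p=2,\\
(1,n-1)&\text{if $p$ is odd and }p\nmid n-1,\\
(2,n-2)&\text{if $p$ is odd and }p\mid n-1.
\end{cases}
$$
It has $m+1$ cycles and order prime to $p$. For $p=2$ it is even, so ramifying at a prime with Frobenius $\sigma_0$ preserves admissibility by Remark \ref{sign}.

\begin{prop}\label{up}
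Let $\q\notin\Sigma$ have Frobenius $\sigma_0$. Suppose that $\psi_\q$ is unramified and $\loc_\q\Sel(\psi)=0$. Then some $\psi'$ obtained by ramifying $\psi$ at $\q$ satisfies $\Sel(\psi')\supsetneq\Sel(\psi)$. Moreover, $\Sel(\psi)$ is the kernel of $\loc_\q$ on $\Sel(\psi')$.
\end{prop}

\begin{proof}
The last assertion holds for any choice of $\psi'_\q$, because $\Sel(\psi)$ is the kernel of $\loc_\q$ on $\Sel^\q(\psi)$. So we need a ramified $\psi'_\q$ such that $\alpha_\q(\psi'_\q)$ meets $\Lambda:=\loc_\q\Sel^\q(\psi)$ nontrivially.

Let $\eta\in\cC(K_\q)$ be ramified, and let $\epsilon$ be the unramified character with $\epsilon(\Frob_\q)=1$. As $\sigma_0$ has order prime to $p$, the map $V_\q\to V/(\sigma_0-1)V$ is bijective, so $P\mapsto\epsilon P$ is an isomorphism $V_\q\to H_\q^{\ur}$. By Lemma \ref{ramified},
\begin{equation}\label{decomp}
H_\q=\kappa_\eta(V_\q)\oplus\epsilon V_\q .
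\end{equation}
The space $\Lambda$ is Lagrangian, and $\Lambda\cap H_\q^{\ur}=\loc_\q\Sel(\psi)=0$. Hence it is a graph:
$$
\Lambda=\{\kappa_\eta(P)-\epsilon\,TP:P\in V_\q\}\qquad\text{for some }T\in\End(V_\q).
$$
If $TP=aP$ with $a\in\Fp$ and $P\neq0$, then by Lemma \ref{identity} the space $\Lambda$ contains the nonzero class $\kappa_{\eta+a\epsilon}(P)$, and we can take $\psi'_\q=\eta+a\epsilon$. It remains to see that $T$ has an eigenvalue in $\Fp$.

For odd $p$ this is clear, since $\dim V_\q=1$. For $p=2$ we have $\dim V_\q=2$. As $\kappa_0(P)$ and $\epsilon Q$ both lie in the Lagrangian subspace $H_\q^{\ur}$,
$$
\beta(P,Q):=\langle\kappa_\eta(P),\epsilon Q\rangle_\q=\langle\eta P,\epsilon Q\rangle_\q=\inv_\q(\eta\cup\epsilon)\,e(P,Q).
$$
So $\beta$ is alternating. It is nondegenerate because both summands in \eqref{decomp} are Lagrangian. For a basis $P,Q$ of $V_\q$, the isotropy of $\Lambda$ gives
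$$
0=\beta(P,TQ)+\beta(Q,TP)=\tr T .
$$
The characteristic polynomial of $T$ is therefore $x^2+\det T=(x+\det T)^2$.
\end{proof}

\begin{cor}\label{moves}
There are admissible families of arbitrarily large rank. If $\psi$ is admissible, $0\le r\le\rho(\psi)$ and $r\equiv\rho(\psi)\pmod m$, then $\dim\Sel_\pi(J^\chi/K)=r$ for infinitely many $\chi\in\cC(K)$.
\end{cor}

\begin{proof}
Given $\psi$, apply Lemma \ref{cheb} to a $D$-basis of the $D$-span of $\Sel(\psi)$, with $\sigma=\sigma_0$ and all $x_i=0$. This gives a prime as in Proposition \ref{up}, so the rank of an admissible family can always be raised. For the second assertion, apply Proposition \ref{down} repeatedly with $\sigma=\sigma_0$, and then Lemma \ref{global}.
\end{proof}

Since $m=1$ for odd $p$, we have proved Theorem \ref{B}.

\begin{thm}\label{super}
If $p$ is odd and $G=S_n$, then each $r\ge0$ equals $\dim\Sel_\pi(J^\chi/K)$ for infinitely many $\chi\in\cC(K)$.
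\end{thm}

\section{$2$-Selmer ranks of hyperelliptic Jacobians}

We now take $p=2$ and keep the assumption $(*)$. What remains is to reach both parities.

\begin{thm}\label{hyper}
If $n\equiv3\pmod4$ and $K$ has a real place $w$, then each $r\ge0$ equals $\dim\Sel_2(J^\chi/K)$ for infinitely many $\chi\in\cC(K)$.
\end{thm}

\begin{proof}
Let $f$ have $2k+1$ real roots and $l$ pairs of complex roots at $w$. Then $k+l=(n-1)/2$ is odd, and $\Delta$ has sign $(-1)^l$ at $w$.

By Corollary \ref{moves} there are admissible families of rank at least $r+n$. Among them choose $\psi$ with $\dim\loc_w\Sel(\psi)$ as large as possible. By the same corollary, it suffices to find an admissible family whose rank is at least $r$ and differs from $\rho(\psi)$ by an odd number.

\medskip\noindent
\emph{Case 1: $\loc_w\Sel(\psi)=\alpha_w(\psi_w)$.}
Replace $\psi_w$ by the other element of $\cC(K_w)$, and call the new family $\psi'$. Then $s(\psi')=l\bmod2$, and Lemmas \ref{real} and \ref{duality}(ii) give $\rho(\psi')=\rho(\psi)-k$. If $l$ is even, then $\psi'$ is admissible and $k$ is odd, as required.

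If $l$ is odd, then $k$ is even. Also $G=S_n$, because complex conjugation is an odd permutation. Apply Proposition \ref{down} to $\psi'$ with $\sigma$ an $(n-1)$-cycle. As $\sigma$ is odd, the resulting family is admissible by Remark \ref{sign}. Its rank is $\rho(\psi)-k-1\ge r$, as required.

\medskip\noindent
\emph{Case 2: $\loc_w\Sel(\psi)\neq\alpha_w(\psi_w)$.}
Then $\loc_w\Sel(\psi)$ is too small to be Lagrangian, so Lemma \ref{duality}(i) gives a class $y\in\Sel^w(\psi)$ outside $\Sel(\psi)$. This class is also outside the $D$-span of $\Sel(\psi)$. That needs checking only for $G=A_3$, where $k\le1$ forces $\loc_w\Sel(\psi)=0$, while $\loc_wy\neq0$.

By Lemma \ref{cheb}, there is thus a prime $\q\notin\Sigma$ with Frobenius $\sigma_0$ and $\psi_\q$ unramified such that
$$
\loc_\q\Sel(\psi)=0\qquad\text{and}\qquad0\neq\loc_\q y\in H_\q^{\ur}.
$$
Let $\psi'$ be the admissible family given by Proposition \ref{up}. Its rank is $\rho(\psi)+1$ or $\rho(\psi)+2$, and we only have to exclude the second value.

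If it occurred, then $\loc_\q\Sel(\psi')=\alpha_\q(\psi'_\q)$. This subspace is Lagrangian and does not contain $\loc_\q y$, by Lemma \ref{ramified}. So some $c\in\Sel(\psi')$ pairs nontrivially with $y$ at $\q$. Away from $\q$ and $w$ the classes $c$ and $y$ satisfy the same Lagrangian conditions, so \eqref{recip} gives
$$
\langle\loc_wc,\loc_wy\rangle_w\neq0 .
$$
On the other hand, \eqref{recip} shows that $\loc_w\Sel(\psi)$ is orthogonal to $\loc_wy$. Since $\Sel(\psi')\supseteq\Sel(\psi)$, we get $\loc_w\Sel(\psi')\supsetneq\loc_w\Sel(\psi)$. This contradicts the choice of $\psi$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Supplement: the distribution of parities}

The density formula \cite[Theorem 1]{Yu} was a step in the original proof of Theorem \ref{A}. We have not needed it, but it is of independent interest, so we derive it briefly. The method here is that of \cite{KMR,Yu}. Let $p=2$, let $n\ge3$ be odd, and make no assumption on $G$ or $K$.

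\begin{defn}
For $\chi\in\cC(K_v)$ put
$$
h_v(\chi):=\dim\frac{\alpha_v(0)}{\alpha_v(0)\cap\alpha_v(\chi)},\qquad\omega_v(\chi):=(-1)^{h_v(\chi)+\chi(\Delta)} .
$$
Let $\delta_v$ be the mean of $\omega_v$ on $\cC(K_v)$, and put $\delta:=(-1)^{\rho(0)}\prod_{v\in\Sigma}\delta_v$. Let $\cC(K,X)$ be the finite group of characters in $\cC(K)$ unramified at every prime of norm at least $X$.
\end{defn}

\begin{lem}\label{parity}
If two families $\psi,\psi'$ differ only at $v$, then $\rho(\psi)-\rho(\psi')$ has the parity of the codimension of $\alpha_v(\psi_v)\cap\alpha_v(\psi'_v)$ in $\alpha_v(\psi_v)$.
\end{lem}

\begin{proof}
Let $\Theta$ be the theta divisor of $J$ with base point $\infty$; it is symmetric and $K$-rational. The Heisenberg group $\cH$ consists of the pairs $(x,g)$ with $x\in V$ and $g$ a function with divisor $2(\tau_x^*\Theta-\Theta)$, where $\tau_x$ is translation. It is a central extension of $V$ by $\mathbf G_m$. By \cite[\S4]{PR}, over each field $L\supseteq K$ its connecting map $q:H^1(L,V)\to\Br(L)$ is a quadratic form which vanishes on the Kummer image and whose bilinear form is the cup product. Because $\Theta$ is symmetric and rational, $c\cup c=0$ for all $c$ \cite[\S3]{PR2}, so $q$ takes values in $\Br(L)[2]$.

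For $(x,g)\in\cH$, the divisor $[2]^*(\tau_x^*\Theta-\Theta)$ is symmetric and principal, so it is the divisor of an even or odd function $g_1$. As $g\circ[2]$ is a constant times $g_1^2$, the function $g$ is even. Thus $[-1]$ acts trivially on $\cH$, and twisting changes neither $\cH$ nor $q$. So $q$ vanishes on $\alpha_u(\chi)$ for every place $u$ and every $\chi\in\cC(K_u)$. By reciprocity for $\Br(K)$ it also vanishes on the Lagrangian subspace $\Lambda:=\loc_v\Sel^v(\psi)$. Now
$$
\rho(\psi)-\rho(\psi')=\dim(\Lambda\cap\alpha_v(\psi_v))-\dim(\Lambda\cap\alpha_v(\psi'_v)).
$$
The Lagrangian subspaces on which $q$ vanishes fall into at most two classes, with $Y$ and $Z$ in the same class exactly when $\dim Y/(Y\cap Z)$ is even \cite[Proposition 2.4]{KMR}. The lemma follows.
\end{proof}

\begin{thm}[{\cite[Theorem 1]{Yu}}]\label{density}
Once $X$ is large enough, the proportion of $\chi\in\cC(K,X)$ with $\dim\Sel_2(J^\chi/K)$ even is exactly $(1+\delta)/2$.
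\end{thm}

\begin{proof}
For $\q\notin\Sigma$, the permutation $\Frob_\q$ is odd exactly when $\dim V_\q$ is odd. So $\omega_\q=1$ by \eqref{unram}, Lemma \ref{ramified} and Remark \ref{sign}. Given $\chi\in\cC(K)$, apply Lemma \ref{parity} at each of the finitely many places with $h_v(\chi_v)\neq0$. Since $\sum_v\chi_v(\Delta)=0$, we get
$$
(-1)^{\rho(\chi)}=(-1)^{\rho(0)}\prod_{v\in\Sigma}\omega_v(\chi_v).
$$
By Kummer theory and weak approximation, the homomorphism $\cC(K,X)\to\prod_{v\in\Sigma}\cC(K_v)$ is onto for large $X$. The mean of $(-1)^{\rho(\chi)}$ on $\cC(K,X)$ is then $\delta$.
\end{proof}

\begin{rem}
Under $(*)$, Lemma \ref{parity} shows that Proposition \ref{up} raises the rank by exactly $2$. So every $r\ge0$ whose parity occurs among the twists is itself attained infinitely often, and this covers all $r$ when $\delta\neq\pm1$. These are the variants of Theorem \ref{A} in \cite[\S\S6--7]{Yu}. It also follows that Case 2 in the proof of Theorem \ref{hyper} never arises, although that proof does not need to know this.
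\end{rem}

\end{document}
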